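\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\heading}[1]{\pagebreak[2]\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ext}{\mathrm{AE}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Bockstein theory for generalized cohomological dimensions}

\heading{Abstract}

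Every spectrum $E$ defines a cohomological dimension $\dim_EX$ of compact
Hausdorff spaces. On infinite-dimensional spaces, ordinary cohomology does not
determine these invariants. We compute them for all bounded below $MU$-modules,
and for all bounded below spectra with nonzero mod $p$ K-theory at every prime.
Besides Bockstein's dimensions they depend on one number $h_p(X)$ for each
prime, a chromatic height. For spaces of finite integral dimension we find
exactly which heights occur. In particular, stable cohomotopy, complex cobordism
and connective K-theory define the same dimension on every compact Hausdorff
space. The heights also decide when \v Cech descent implies hyperdescent for
sheaves of spectra.

\heading{R\'esum\'e}

Nous calculons les dimensions cohomologiques g\'en\'eralis\'ees des espaces
compacts pour une large classe de spectres, \`a l'aide des dimensions de
Bockstein et d'une hauteur chromatique par nombre premier. La cohomotopie
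stable, le cobordisme complexe et la K-th\'eorie connexe donnent toujours la
m\^eme dimension.

\heading{\large Contents}

\noindent{\bf 1. Introduction}\\
{\small The problems, the results, earlier work.}

\noindent{\bf 2. The dimension attached to a spectrum}\\
{\small A dichotomy, reduction to one prime, the defect spectrum $\Delta_X$.}

\noindent{\bf 3. Absolute extensors}\\
{\small Connected absolute extensors of $X$ are acyclic for its mod $p$ defect.}

\noindent{\bf 4. The heights of a compactum}\\
{\small Morava K-theories, upper bounds, $MU$-modules.}

\noindent{\bf 5. Height zero}\\
{\small K-theory controls all the other theories. Proof of the formula.}

\noindent{\bf 6. Realization}\\
{\small Compacta with prescribed dimensions and heights.}

\noindent{\bf 7. Example: descent for sheaves of spectra}\\
{\small Hyperdescent, and a Vietoris--Begle theorem.}

\noindent{\bf 8. Example: finite spectra}\\
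{\small The formula needs a hypothesis on the spectrum.}

\section{Introduction}

\heading{Cohomological dimension: from groups to spectra}

By a {\em compactum} we mean a nonempty compact Hausdorff space. For an abelian
group $G$, the dimension $\dim_GX$ is the supremum of the $m$ such that
$\check H^m(X,A;G)\neq0$ for some closed $A\subset X$. The dependence on $G$ is
completely understood. Answering a question of Alexandroff, Bockstein showed
that $\dim_GX$ can be computed from its values on the {\em basis}
\[
\Q,\qquad \Z/p,\qquad \Z/p^\infty,\qquad \Z_{(p)}\qquad(p\text{ prime}),
\]
and he found inequalities among these values. Dranishnikov proved that every
bounded system of positive integers satisfying the inequalities comes from a
finite-dimensional metrizable compactum. See \cite{DrHom,DrSurvey}.

In \cite{DrGen}, Dranishnikov extended the theory to spectra. For a bounded
below spectrum $E$, put
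\[
\dim_EX=\sup\{m:\ E^m(X,A)\neq0\text{ for some closed }A\subset X\},
\]
using \v Cech cohomology. When $X$ has finite covering dimension nothing new
appears, because $\dim_EX$ is then equal to
\[
d_E(X)=\sup_j\ \bigl(\dim_{H_j(E;\Z)}X-j\bigr).
\]
(The zero group has dimension $-\infty$.) In general this fails. There are
infinite-dimensional compacta with $\dim_\Z X<\infty$, and the first one was
shown to be infinite-dimensional by means of K-theory \cite{DrAlex}.

\heading{The problems}

The questions answered by Bockstein and Dranishnikov therefore arise again for
spectra:
\begin{itemize}
\item find a basis from which the numbers $\dim_EX$ can be computed;
\item find all the relations among the values on this basis;
\item in particular, decide whether the formal inequalities
$\dim_{ku}X\leq\dim_{MU}X\leq\dim_\Sp X$ can be strict, $\Sp$ being the sphere
spectrum.
\end{itemize}
To our knowledge all three have remained open. We settle the third, and we
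settle the first two for a class of spectra which contains the classical
theories. For the relations we assume $\dim_\Z X<\infty$.

\heading{The heights}

Let $K(h)$ be the Morava K-theory of height $h\geq1$ at a prime $p$, and let
$k(h)$ be its connective cover. We define the {\em height of $X$ at $p$} by
\[
h_p(X)=\sup\{h\geq1:\ \dim_{k(h)}X=\infty\},
\]
with $h_p(X)=0$ if there is no such $h$.

Call a spectrum $E$ {\em admissible} if it is bounded below and if, for each
prime $p$, either $E_{(p)}$ is an $MU$-module or $K(1)\wedge E\neq0$. Modules
are understood up to homotopy. The spectra $\Sp$, $ko$, $ku$, $tmf$, $MU$,
$MSO$, $MSpin$, $BP\langle r\rangle$ and $k(h)$ are admissible, as are the
Eilenberg--Mac\,Lane spectra.

\begin{theorem}\label{main}
Let $X$ be a compactum.

(a) The height $h_p(X)$ is finite if and only if $\dim_{\Z/p}X$ is finite. If
$0<h_p(X)<\infty$, then
\begin{equation}\label{ineq}
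\dim_{\Z/p^\infty}X\geq h_p(X)+1,\qquad \dim_{\Z_{(p)}}X\geq h_p(X)+2 .
\end{equation}

(b) Let $E$ be admissible. If $K(h)\wedge E=0$ for every prime $p$ and every
integer $h$ with $1\leq h\leq h_p(X)$, then $\dim_EX=d_E(X)$. Otherwise
$\dim_EX=\infty$.
\end{theorem}

So one gets a basis by adding the spectra $k(h)$ to Bockstein's groups.

\begin{corollary}\label{equal}
For every compactum $X$,
\[
\dim_{ku}X=\dim_{ko}X=\dim_{MU}X=\dim_\Sp X .
\]
If $\dim_\Z X\leq2$, then $\dim_EX=d_E(X)$ for every bounded below spectrum $E$.
\end{corollary}

The second assertion applies, for instance, to the infinite-dimensional
compactum of Dydak and Walsh \cite{DW}.

\heading{Which heights occur}

For compacta of finite integral dimension, (\ref{ineq}) is all that has to be
added to Bockstein's inequalities.

\begin{theorem}\label{real}
Let $Y$ be a finite-dimensional metrizable compactum. For each prime $p$ let
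$h_p\geq0$ be an integer, and suppose that $\dim_{\Z/p^\infty}Y\geq h_p+1$ and
$\dim_{\Z_{(p)}}Y\geq h_p+2$ whenever $h_p>0$. Then there is a metrizable
compactum $X$ with $\dim_GX=\dim_GY$ for all abelian groups $G$ and
$h_p(X)=h_p$ for all $p$.
\end{theorem}

\heading{Descent}

Sheaves of spectra will be defined by \v Cech descent, as in \cite{Lurie}. On an
infinite-dimensional space a nonzero sheaf can have all its stalks zero. The
absence of such sheaves is equivalent to the statement that every sheaf
satisfies hyperdescent.

\begin{theorem}\label{descent}
Let $X$ be a compactum with $\dim_\Z X<\infty$.

(a) Every sheaf of spectra on $X$ with zero stalks is zero if and only if
$h_p(X)=0$ for all $p$.

(b) Let $E$ be an $MU$-module, not necessarily bounded below. Then
$E\wedge\FF=0$ for every sheaf $\FF$ with zero stalks if and only if
$K(h)\wedge E=0$ for all $p$ and all $1\leq h\leq h_p(X)$.
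\end{theorem}

Thus hyperdescent for sheaves of $KU$-modules on such a space implies
hyperdescent for all sheaves of spectra. For sheaves of $K(h)$-modules it is
automatic once $h\geq\dim_\Z X-1$.

\heading{The idea of the proof}

We attach to $X$ a spectrum $\Delta_X$ which measures the failure of the
Atiyah--Hirzebruch spectral sequences to converge. At each prime, the question
becomes which spectra $\Delta_X$ annihilates. Stable homotopy theory alone puts
few constraints on the answer. But the inequality $\dim_EX\leq m$ is an
extension property of the {\em space} $\Omega^\infty\Sigma^mE$, and extension
properties pass to pointed homotopy colimits. It follows that the suspension
spectrum of this space is annihilated too. That spectrum carries information
from all heights above those seen by $E$, and this forces the answer.

\heading{History, related work and techniques}

Generalized cohomological dimensions are studied in \cite{DrGen,DrStable} and
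\cite{Miyata}. Proposition \ref{Q} is the stable analogue of Dranishnikov's
theorem that an extension property of $K$ passes to its infinite symmetric
product \cite{DrExt}; see also \cite{Dydak}. Its proof uses the point of view
of Dror Farjoun's closed classes \cite{Farjoun}. The two-dimensional case of
Corollary \ref{equal} is close in spirit to McGibbon's theorem on the
Neisendorfer localization of infinite loop spaces \cite{McGibbon}.

Section 4 relies on theorems of Bousfield \cite{Bousfield}, Ravenel
\cite{Rav84}, Ravenel--Wilson \cite{RW} and Tamanoi \cite{Tamanoi}. The
splitting argument of Proposition \ref{thom} is the one Hovey and Ravenel
\cite{HR} use for cobordism spectra of connective covers. Lemma \ref{tower} is
Dranishnikov's construction, in the general form due to Levin \cite{Levin}. We
include proofs of these last two statements in the form we need.

\section{The dimension attached to a spectrum}

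A spectrum is {\em $c$-connective} if its homotopy groups vanish in degrees
$<c$, and {\em connective} means $0$-connective. We write $E/p=E\wedge\Sp/p$
and $\underline E_m=\Omega^\infty\Sigma^mE$. For a pointed space $K$ we
abbreviate $E\wedge\Sigma^\infty K$ to $E\wedge K$. Since
$E\simeq\hocolim_m\Sigma^{-m}\Sigma^\infty\underline E_m$, we have
\begin{equation}\label{spaces}
T\wedge E\neq0\quad\Longrightarrow\quad
T\wedge\underline E_m\neq0\ \text{ for arbitrarily large }m .
\end{equation}

Let $A\subset X$ be closed. The pointed compactum $X/A$, which is $X_+$ when
$A$ is empty, is a cofiltered limit of finite pointed polyhedra. Let $D(X,A)$
be the filtered colimit of their Spanier--Whitehead duals. Then
\[
E^m(X,A)=[X/A,\underline E_m]=\pi_{-m}\bigl(D(X,A)\wedge E\bigr).
\]
Put $D(A)=D(A,\emptyset)$. There is a fibre sequence $D(X,A)\to D(X)\to D(A)$.
The functor $D$ satisfies Mayer--Vietoris for closed subsets, and it takes
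filtered intersections to colimits. By definition, $\dim_EX\leq n$ means that
all the spectra $D(X,A)\wedge E$ are $(-n)$-connective. This condition passes
to closed subsets of $X$.

The spectrum $H\Z\wedge E$ is the wedge of the spectra $\Sigma^jH(H_j(E;\Z))$.
Hence $d_E(X)=\dim_{H\Z\wedge E}X$.

\begin{lemma}\label{dich}
We have $\dim_EX\geq d_E(X)$, with equality if $\dim_EX<\infty$.
\end{lemma}
\pf
By the Hurewicz theorem, a bounded below spectrum $T$ is $c$-connective if and
only if $H\Z\wedge T$ is. If $\dim_EX<\infty$, this applies to every
$T=D(X,A)\wedge E$.
\eop

\begin{lemma}\label{primes}
We have $\dim_EX<\infty$ if and only if $d_E(X)<\infty$ and
$\dim_{E/p}X<\infty$ for every $p$.
\end{lemma}
\pf
The conditions are clearly necessary. Suppose that they hold, and choose an
integer $n\geq d_E(X)$. Since $d_{E/p}(X)\leq d_E(X)$, Lemma \ref{dich} gives
$\dim_{E/p}X\leq n$ for all $p$. Put $T=D(X,A)\wedge E$. Then $H\Q\wedge T$ and
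all the $T/p$ are $(-n)$-connective. For $i<-n-1$ the group $\pi_iT$ is
therefore both torsion and torsion-free. So $\dim_EX\leq n+1$.
\eop

\heading{The defect spectrum}

Define
\begin{gather*}
\widehat D(X,A)=\holim_j\ \bigl(D(X,A)\wedge\tau_{\leq j}\Sp\bigr),\\
\Delta(X,A)=\mathrm{fib}\bigl(D(X,A)\to\widehat D(X,A)\bigr),\qquad
\Delta_X=\bigvee_{A\text{ closed}}\Delta(X,A).
\end{gather*}

\begin{lemma}\label{defect}
Let $M$ be $\Sp$ or $\Sp/p$. Suppose that $n=d_M(X)$, which is $\dim_\Z X$ or
$\dim_{\Z/p}X$ respectively, is finite.

(a) The spectrum $\widehat D(X,A)\wedge M$ is $(-n)$-connective, and its map to
$D(X,A)\wedge\tau_{\leq j}\Sp\wedge M$ has $(j+1-n)$-connective fibre.

(b) $H\Z\wedge\Delta_X\wedge M=0$.

(c) If $E$ is bounded below, then $\dim_{M\wedge E}X<\infty$ if and only if
$\Delta_X\wedge M\wedge E=0$.
\end{lemma}
\pf
Put $T=D(X,A)\wedge M$. The spectrum $H\Z\wedge T$ is $(-n)$-connective, hence
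so is $HG\wedge T$ for every abelian group $G$. The $j$-th layer of the tower
$T\wedge\tau_{\leq j}\Sp$ is thus $(j-n)$-connective. Since $M$ is finite, the
limit of this tower is $\widehat D(X,A)\wedge M$. This proves (a).

The fibre of $T\to T\wedge\tau_{\leq j}\Sp$ becomes $(j+1-n)$-connective after
smashing with $H\Z$. Together with (a), this shows that
$H\Z\wedge\Delta(X,A)\wedge M$ is $(j-n)$-connective for every $j$. This proves
(b).

By (a), the spectra $\widehat D(X,A)\wedge M\wedge E$ are bounded below
uniformly in $A$. If $\Delta_X\wedge M\wedge E=0$, the same holds for the
spectra $T\wedge E$. Conversely, if $T\wedge E$ is bounded below, then so is
$\Delta(X,A)\wedge M\wedge E$. It is $H\Z$-acyclic by (b), so it is zero.
\eop

\section{Absolute extensors}

For a CW complex $K$, we write $K\in\Ext(X)$ if every map from a closed subset
of $X$ to $K$ extends over $X$. By Borsuk's homotopy extension theorem, this
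says that $[X,K]\to[A,K]$ is surjective for all closed $A$. So the condition
depends only on the homotopy type of $K$.

\begin{lemma}\label{AE}
Let $E$ be connective and $m\geq0$. Then $\dim_EX\leq m$ if and only if
$\underline E_m\in\Ext(X)$.
\end{lemma}
\pf
The second condition says that all the restrictions $E^m(X)\to E^m(A)$ are
surjective, so it follows from the first.

Conversely, assume this surjectivity. Suppose that $x\in E^{m+1}(B)$ is nonzero
for some closed $B$. By continuity and Zorn's lemma, we may shrink $B$ so that
$x$ vanishes on every proper closed subset. The set $B$ is not a point, because
$\pi_{-m-1}E=0$. So $B=B_1\cup B_2$ with $B_1,B_2$ proper closed subsets. By
Mayer--Vietoris, $x$ is the coboundary of a class in $E^m(B_1\cap B_2)$. That
class extends over $B_1$, so $x=0$, a contradiction.

Thus $E^{m+1}(B)=0$ for all closed $B$. In particular the restrictions in degree
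$m+1$ are surjective, and by induction $E^i(B)=0$ for all $i>m$. The exact
sequence of the pair now gives $E^i(X,A)=0$ for $i>m$.
\eop

\begin{lemma}\label{closed}
The class of pointed complexes in $\Ext(X)$ is closed under finite products and
pointed homotopy colimits.
\end{lemma}
\pf
The case of products is clear. So is that of filtered unions of subcomplexes,
since a compact subset lies in one of them. Every pointed homotopy colimit is
built from the point and the given spaces by homotopy pushouts and filtered
unions. It remains to treat a double mapping cylinder
\[
K=K_1\cup\bigl(K_0\times[0,1]\bigr)\cup K_2,\qquad K_0,K_1,K_2\in\Ext(X).
\]

Let $t:K\to[0,1]$ be the projection, and let $f:A\to K$ be given. Extend $tf$
to $u:X\to[0,1]$. Using $u$ and $K_0\in\Ext(X)$, extend $f$ over
$u^{-1}[\frac13,\frac23]$ as a map to $K_0\times[\frac13,\frac23]$ whose second
coordinate is $u$. Within $u^{-1}[0,\frac13]$, the map is now defined on a
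closed subset and takes values in $t^{-1}[0,\frac13]\simeq K_1$. It therefore
extends over $u^{-1}[0,\frac13]$. The other end is treated in the same way.
\eop

\begin{proposition}\label{Q}
If $K\in\Ext(X)$ is pointed and connected, then
$\dim_{\Sigma^\infty K}X\leq0$.
\end{proposition}
\pf
For connected $K$, the space $\Omega^\infty\Sigma^\infty K$ is the homotopy
colimit of the powers $K^r$ over the category of finite sets and injections
\cite{Schlichtkrull}. This category has an initial object, so the pointed and
unpointed homotopy colimits agree. Lemma \ref{closed} gives
$\Omega^\infty\Sigma^\infty K\in\Ext(X)$. Now apply Lemma \ref{AE}.
\eop

\begin{corollary}\label{key}
Suppose that $\dim_{\Z/p}X<\infty$. Let $E$ be connective, and let $m\geq1$
satisfy $\dim_EX\leq m$. Then $(\Delta_X/p)\wedge\underline E_m=0$.
\end{corollary}
\pf
The space $\underline E_m$ is connected, and it lies in $\Ext(X)$ by Lemma
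\ref{AE}. By Proposition \ref{Q}, $X$ has finite dimension with respect to
$\Sigma^\infty\underline E_m$, hence with respect to
$(\Sigma^\infty\underline E_m)/p$. Apply Lemma \ref{defect}(c).
\eop

\section{The heights of a compactum}

Fix a prime $p$. We have $d_{k(h)}(X)=\dim_{\Z/p}X$. If this is infinite, then
$h_p(X)=\infty$ by Lemma \ref{dich}. For the rest of this section we assume that
$n=\dim_{\Z/p}X$ is finite, and we put
\[
W=\Delta_X/p .
\]
This spectrum is $p$-local, rationally trivial and $H\Z$-acyclic.

\heading{Results from chromatic homotopy theory}

Let $P(d)$ be the usual ring spectrum with
$\pi_*P(d)=BP_*/(p,v_1,\dots,v_{d-1})$. We use the following facts.

\begin{itemize}
\item[(K)] (K\"unneth.) A smash product of two spectra is $K(h)$-acyclic if and
only if one of the factors is.
\item[(B)] (Bousfield \cite{Bousfield}.) For $h\geq1$, a $K(h+1)$-acyclic space
is $K(h)$-acyclic.
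\item[(RW)] (Ravenel--Wilson \cite{RW}; see \cite{JW} for $p=2$.) For $j\geq1$,
each of the spaces $K(\Z/p,j)$, $K(\Z/p^\infty,j)$ and $K(\Z_{(p)},j+1)$ is
$K(h)$-acyclic if and only if $j>h$.
\item[(T)] (Tamanoi \cite{Tamanoi}.) For $m\geq1$, the nonzero class
$Q_{m-1}\cdots Q_0\iota_m$ in $\widetilde H^*(K(\Z/p,m);\F_p)$ is the reduction
of a class in $\widetilde{BP}^*(K(\Z/p,m))$.
\item[(R)] (Ravenel \cite[Theorem 2.1]{Rav84}.) For any $d\geq1$, a spectrum is
$BP$-acyclic if and only if it is acyclic for $H\Q$, for $K(1),\dots,K(d-1)$,
and for $P(d)$.
\end{itemize}

\heading{Morava K-theories}

\begin{lemma}\label{interval}
For an integer $h\geq1$, we have $W\wedge K(h)\neq0$ if and only if
$h\leq h_p(X)$.
\end{lemma}
\pf
The cofibre of $v_h$ on $k(h)$ is $H\F_p$, which $W$ annihilates. Hence
$W\wedge k(h)\simeq W\wedge K(h)$. Also $k(h)/p\simeq k(h)\vee\Sigma k(h)$. By
Lemma \ref{defect}(c), $W\wedge K(h)=0$ if and only if $\dim_{k(h)}X<\infty$.

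It remains to show that $W\wedge K(h)=0$ implies $W\wedge K(h+1)=0$. By
Corollary \ref{key}, $W\wedge\underline{k(h)}_m=0$ for all large $m$. Since
$K(h)\wedge k(h)\neq0$, (\ref{spaces}) provides such an $m$ for which the space
$\underline{k(h)}_m$ is not $K(h)$-acyclic. By (B) it is not $K(h+1)$-acyclic.
By (K), $W\wedge K(h+1)=0$.
\eop

\noindent{\em Proof of Theorem \ref{main}(a):}
Suppose that $W\wedge K(h)\neq0$ with $h\geq1$. Put
$a=\max(1,\dim_{\Z/p^\infty}X)$. This is finite, since
$\dim_{\Z/p^\infty}X\leq n$. Corollary \ref{key} gives
$W\wedge K(\Z/p^\infty,a)=0$. By (K) and (RW), $a>h$. Hence
$\dim_{\Z/p^\infty}X\geq h+1$, and in particular $h_p(X)$ is finite.

If $b=\max(2,\dim_{\Z_{(p)}}X)$ is finite, the same argument with
$K(\Z_{(p)},b)$ gives $b>h+1$. So $\dim_{\Z_{(p)}}X\geq h+2$ in every case.
\eop

\heading{Modules over complex cobordism}

The Morava K-theories and $H\Z$ do not detect all $BP$-modules. The next lemma
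shows that $W$ has nothing in the part they miss.

\begin{lemma}\label{Pd}
We have $W\wedge P(d)=0$ for all large $d$.
\end{lemma}
\pf
Let $K=K(\Z/p,m)$ with $m=\max(n,1)$. Then $W\wedge K=0$ by Corollary \ref{key}.
By (T) there is a map $z:\Sigma^\infty K\to\Sigma^qBP$ whose reduction
$\bar z\in\widetilde H^q(K;\F_p)$ is nonzero.

Take $d$ with $2(p^d-1)>q$. The fibre of $P(d)\to H\F_p$ is
$2(p^d-1)$-connective, so $\pi_q(P(d)\wedge K)\to\widetilde H_q(K;\F_p)$ is
surjective. Choose $y$ in the source whose image pairs to $1$ with $\bar z$.
Since $\pi_0P(d)=\F_p$, the composite
\[
\Sp\xrightarrow{\ y\ }\Sigma^{-q}P(d)\wedge K
\xrightarrow{\ 1\wedge z\ }P(d)\wedge BP\longrightarrow P(d)
\]
is the unit. Smashing with $W$, we see that $W\to W\wedge P(d)$ is null. As
$P(d)$ is a ring spectrum, $W\wedge P(d)=0$.
\eop

\begin{proposition}\label{MU}
Let $E$ be a spectrum such that $E_{(p)}$ is an $MU$-module. Then $W\wedge E=0$
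if and only if $K(h)\wedge E=0$ for $1\leq h\leq h_p(X)$.
\end{proposition}
\pf
The condition is necessary by Lemma \ref{interval} and (K). Conversely, suppose
that it holds. Then $W\wedge E$ is $K(h)$-acyclic for every $h\geq1$, by Lemma
\ref{interval}. It is rationally trivial, and it is $P(d)$-acyclic for large
$d$ by Lemma \ref{Pd}. By (R) it is $BP$-acyclic, and being $p$-local it is
$MU$-acyclic. Finally, $W\wedge E\simeq W\wedge E_{(p)}$ is a retract of
$MU\wedge W\wedge E$.
\eop

\section{Height zero}

If $h_p(X)=0$, Proposition \ref{MU} gives $W\wedge BP=0$. There are many nonzero
$BP$-acyclic spectra, so a further argument is needed to reach $W=0$. We
construct a Thom spectrum which $W$ annihilates, and then show that $W$ cannot
distinguish it from a suspension spectrum having $\Sp$ as a retract.

\heading{A Thom spectrum}

The $k$-th power of the Bott element gives an infinite loop map
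$\beta^k:\underline{ku}_{2k}\to BU$. So a map $g:Z\to\underline{ku}_{2k}$
determines a virtual bundle $\gamma=\beta^k\circ g$ of rank zero, with Thom
spectrum $Z^\gamma$.

Cohomology in this subsection has coefficients in $\F_p$. Let $\PP=H^*(BP)$ be
the quotient of the Steenrod algebra by the two-sided ideal generated by the
Bockstein. Its dual is $\F_p[\xi_1,\xi_2,\dots]$ with $|\xi_t|=2(p^t-1)$. For
$p=2$ these are the squares of Milnor's generators, and $\PP$ is the Steenrod
algebra with its degrees doubled. Let $P^s_t$ be dual to $\xi_t^{p^s}$ in the
monomial basis. For $s<t$ one has $(P^s_t)^p=0$. We use three more facts.

\begin{itemize}
\item[(MM)] (Milnor--Moore \cite[3.9 and 4.4]{MM}.) Let $\BB$ be a connected
graded Hopf algebra, and let $C$ be a connected $\BB$-module coalgebra with
generator $U$ in degree zero. If $b\mapsto bU$ is injective on the primitives
of $\BB$, then $C$ is a free $\BB$-module.
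\item[(AM)] (Adams--Margolis \cite{AM}, Moore--Peterson \cite{MP}; see also
\cite{MW}.) Let $\BB\subset\PP$ be a sub-Hopf algebra. A bounded below
$\BB$-module is free if and only if it is free over $\F_p[P^s_t]/(P^s_t)^p$ for
every $P^s_t\in\BB$ with $s<t$.
\item[(S)] (J.~Smith; see \cite{Rav92} and \cite[\S3]{Carrick}.) For every
finite sub-Hopf algebra of $\PP$, there is a nonzero finite $p$-local spectrum
with cells in even dimensions whose cohomology is free over it.
\end{itemize}

\begin{proposition}\label{thom}
For every $k\geq1$ there are a connected CW complex $Z$ and a map
$g:Z\to\underline{ku}_{2k}$ such that $T\wedge Z^\gamma=0$ for every $p$-local
$BP$-acyclic spectrum $T$.
\end{proposition}
\pf
Let $Y=(\mathbb{CP}^\infty)^k$, with its line bundles $L_i$ and
$x_i=c_1(L_i)$. Let $y_i\in ku^2(Y)$ be the standard classes with
$\beta y_i=L_i-1$. Their product is a pointed map $Y\to\underline{ku}_{2k}$.
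Extend it to a loop map $g$ on $Z=\Omega\Sigma Y$, and put $R=Z^\gamma_{(p)}$.
As the Thom spectrum of a loop map, $R$ is an associative ring spectrum. It is
connective, of finite type, and has cells only in even dimensions. Thus $H^*R$
is a connected $\PP$-module coalgebra. Let $U$ be the Thom class.

Let $s_m$ be the additive characteristic class with $s_m(L)=c_1(L)^m$ on line
bundles. The operation $P^0_t$ is a derivation which sends $c_1(L)$ to
$c_1(L)^{p^t}$. By the splitting principle,
\[
P^0_tU=s_{p^t-1}(\gamma)\,U .
\]
The restriction of $\gamma$ to $Y$ is $\prod_i(L_i-1)$. Hence, for $m\geq1$,
\[
s_m(\gamma)|_Y
=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}\Bigl(\sum_{i\in S}x_i\Bigr)^m
=\sum_{\substack{a_1+\dots+a_k=m\\ a_1,\dots,a_k\geq1}}
\frac{m!}{a_1!\cdots a_k!}\,x_1^{a_1}\cdots x_k^{a_k}.
\]
Take $m=p^t-1$ with $t\geq k$. Put $a_i=(p-1)p^{i-1}$ for $i<k$, and
$a_k=p^t-p^{k-1}$. These positive integers add up to $m$ without carries in
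base $p$, so their multinomial coefficient is prime to $p$. Therefore
$P^0_tU\neq0$ for all $t\geq k$.

Let $\BB\subset\PP$ be the sub-Hopf algebra dual to
$\F_p[\xi_1,\xi_2,\dots]/(\xi_1,\dots,\xi_{k-1})$. Its primitives are spanned
by the $P^0_t$ with $t\geq k$, and these have distinct degrees. By (MM), $H^*R$
is free over $\BB$. The algebra $\BB$ contains every $P^s_t$ with $t\geq k$.
The $P^s_t$ with $s<t<k$ are finite in number, so they lie in a finite sub-Hopf
algebra $\BB'$. Choose a spectrum $F$ for $\BB'$ as in (S).

Over a Hopf algebra, the tensor product of a free module with any module is
free. So $H^*(R\wedge F)$ is free over both $\BB$ and $\BB'$. Applying (AM) to
$\BB$, to $\BB'$ and then to $\PP$, we find that it is free over $\PP$.

Since $R\wedge F$ has only even cells, a $\PP$-basis of its cohomology lifts to
$BP$-cohomology. This gives a map from $R\wedge F$ to a wedge of suspensions of
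$BP$, with finitely many in each degree. It is an isomorphism on cohomology
between bounded below $p$-local spectra of finite type, hence an equivalence.

It follows that $T\wedge R\wedge F=0$. The finite $p$-local spectra $F'$ with
$T\wedge R\wedge F'=0$ form a thick subcategory. It contains $F$, which has
nonzero rational homology. By the thick subcategory theorem \cite{HS}, it
contains $\Sp_{(p)}$. So $T\wedge Z^\gamma\simeq T\wedge R=0$.
\eop

\heading{Vanishing of the defect}

\begin{theorem}\label{zero}
If $h_p(X)=0$, then $\Delta_X/p=0$.
\end{theorem}
\pf
The number $n=\dim_{\Z/p}X$ is finite. Put $W=\Delta_X/p$. By Proposition
\ref{MU}, $W$ annihilates $BP$ and $ku$. Lemmas \ref{defect}(c) and \ref{dich}
give $\dim_{ku/p}X=n$. Let $E=ku/p^\infty$ be the cofibre of $ku\to ku[1/p]$.
It is a filtered colimit of iterated extensions of $ku/p$, so $\dim_EX\leq n$.

Choose $k\geq2$ with $2k-2\geq n$. By Corollary \ref{key},
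$W\wedge\underline E_{2k-2}=0$. Consider the fibration
\[
\underline{ku[1/p]}_{\,2k-2}\longrightarrow\underline E_{2k-2}
\longrightarrow\underline{ku}_{2k-1}.
\]
Its fibre is simply connected and has uniquely $p$-divisible homotopy groups.
So the second map is an isomorphism on mod $p$ homology, and it becomes an
equivalence after smashing with $\Sp/p$. Therefore
\begin{equation}\label{fibre}
W\wedge\underline{ku}_{2k-1}=0 .
\end{equation}

Take $g:Z\to\underline{ku}_{2k}$ as in Proposition \ref{thom}, so that
$W\wedge Z^\gamma=0$. Let $Z'$ be the homotopy fibre of $g$. The fibres of
$Z'\to Z$ are equivalent to $\underline{ku}_{2k-1}$. Filtering by the skeleta of
$Z$, we see that the cofibre of the map of Thom spectra $(Z')^\gamma\to Z^\gamma$
is built from suspensions of $\Sigma^\infty\underline{ku}_{2k-1}$. By
(\ref{fibre}), $W\wedge(Z')^\gamma=0$.

But $\gamma$ is trivial on $Z'$. Hence $(Z')^\gamma\simeq\Sigma^\infty Z'_+$,
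which has $\Sp$ as a retract. So $W=0$.
\eop

\heading{Proof of the formula}

\noindent{\em Proof of Theorem \ref{main}(b):}
If $d_E(X)=\infty$, then $\dim_EX=\infty$ by Lemma \ref{dich}, and this agrees
with both cases of the statement. Assume that $d_E(X)<\infty$. By Lemmas
\ref{dich} and \ref{primes}, it suffices to prove for each $p$ that
\begin{equation}\label{local}
\dim_{E/p}X<\infty\quad\Longleftrightarrow\quad
K(h)\wedge E=0\ \text{ for }1\leq h\leq h_p(X).
\end{equation}
If $E/p=0$, both sides hold. Otherwise, since $E$ is bounded below, a suspension
of $H\F_p$ is a retract of $H\Z\wedge E/p$. Hence $\dim_{\Z/p}X<\infty$. By
Lemma \ref{defect}(c), the left side of (\ref{local}) then says that
$W\wedge E=0$, where $W=\Delta_X/p$.

If $E_{(p)}$ is an $MU$-module, (\ref{local}) is Proposition \ref{MU}. If
$K(1)\wedge E\neq0$, the right side says that $h_p(X)=0$. When $h_p(X)=0$ we
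have $W=0$ by Theorem \ref{zero}. When $h_p(X)\geq1$ we have
$K(1)\wedge W\wedge E\neq0$ by Lemma \ref{interval} and (K).
\eop

\noindent{\em Proof of Corollary \ref{equal}:}
Each of the four spectra is connective, has $H_0=\Z$, and has nonzero
$K(1)$-homology at every prime. So its dimension is $\dim_\Z X$ if all the
$h_p(X)$ vanish, and is infinite otherwise.

If $\dim_\Z X\leq2$, all the $h_p(X)$ vanish by Theorem \ref{main}(a). Theorem
\ref{zero} and Lemma \ref{defect}(c) then give $\dim_{E/p}X<\infty$ for every
bounded below $E$ and every $p$. Conclude by Lemmas \ref{primes} and \ref{dich}.
\eop

\section{Realization}

\begin{lemma}[Dranishnikov, Levin]\label{tower}
Let $T$ be a spectrum. Let $K$ and $P$ be pointed connected CW complexes, with
$K$ countable, $T\wedge K=0$ and $T\wedge P\neq0$. Then there is a metrizable
compactum $X$ with $K\in\Ext(X)$ and $P\notin\Ext(X)$.
\end{lemma}
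\pf
We may take $K$ and $P$ to be simplicial complexes. Choose a finite subcomplex
$A_0\subset P$ and a class $a\in\widetilde T_j(A_0)$ with nonzero image in
$\widetilde T_j(P)$. Let $L_0$ be the cone on $A_0$, and write
$a=\partial\alpha_0$. We construct finite polyhedra and PL maps
$L_0\leftarrow L_1\leftarrow\cdots$, with compatible classes
$\alpha_i\in T_{j+1}(L_i,A_i)$, where $A_i$ is the preimage of $A_0$.

At each step we are given a subpolyhedron $C\subset L_i$ and a PL map
$f:C\to K$. Extend $f$ over a regular neighbourhood $N$ of $C$, and let $N'$ be
the closure of $L_i\setminus N$. Put
\[
\widetilde L=\mathrm{graph}(f|_N)\cup(N'\times K)\ \subset\ L_i\times K .
\]
Since $T\wedge K=0$, Mayer--Vietoris shows that $\widetilde L\to L_i$ is a
$T_*$-isomorphism over every subpolyhedron of $L_i$. So $\alpha_i$ lifts to the
pair formed by $\widetilde L$ and the preimage of $A_i$. Let $L_{i+1}$ be a
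finite subpolyhedron of $\widetilde L$ which carries a lift $\alpha_{i+1}$. The
projection $L_{i+1}\to K$ extends the pullback of $f|_C$.

Fix a triangulation of each $L_i$. There are countably many pairs consisting of
a subcomplex of an iterated barycentric subdivision and a simplicial map from
it to $K$. By diagonal enumeration, arrange that the pullback of every such
pair is treated at some later step. Let $X=\varprojlim L_i$. Every map from a
closed subset of $X$ to $K$ factors up to homotopy through one of these pairs.
So $K\in\Ext(X)$.

Suppose that the map $\varprojlim A_i\to P$ extended over $X$. Then $A_i\to P$
would extend over $L_i$ for large $i$, and $\partial\alpha_i$ would map to zero
in $\widetilde T_j(P)$. This contradicts the choice of $a$.
\eop

\noindent{\em Proof of Theorem \ref{real}:}
Let $p$ be a prime with $h=h_p>0$. Apply Lemma \ref{tower} with
\[
T=K(h),\qquad K=K(\Z/p,h+1)\vee K(\Z[1/p],1),\qquad P=\underline{k(h)}_m .
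\]
Here $T\wedge K=0$ by (RW) and because the second summand is mod $p$ acyclic.
The integer $m\geq h+1$ is chosen by (\ref{spaces}) so that $T\wedge P\neq0$.
Let $X_p$ be the resulting compactum. By Lemma \ref{AE},
\[
\dim_{\Z/p}X_p\leq h+1,\qquad\dim_{\Z[1/p]}X_p\leq1,\qquad\dim_{k(h)}X_p>m .
\]
Lemma \ref{dich} gives $\dim_{k(h)}X_p=\infty$.

The first two inequalities imply $\dim_{\Z/p^\infty}X_p\leq h+1$ and
$\dim_{\Z_{(p)}}X_p\leq h+2$. They also imply $\dim_GX_p\leq1$ for $G=\Q$ and
for the groups of Bockstein's basis at the other primes. By Theorem
\ref{main}(a), $h_p(X_p)=h$ and $h_q(X_p)=0$ for $q\neq p$.

We have $\dim_{\Z/p}Y\geq\dim_{\Z/p^\infty}Y\geq h+1$. Moreover $\dim_GY\geq1$
for all $G\neq0$, since $Y$ is not zero-dimensional. Hence
$\dim_GX_p\leq\dim_GY$ for all $G$ in the basis. By Bockstein's theorem
\cite[Theorem 2.1]{DrSurvey}, this holds for all $G$.

Let $X$ be the one-point compactification of the disjoint union of $Y$ and the
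$X_p$. If $A\subset X$ is closed and contains the added point, then $D(X,A)$ is
the wedge of the corresponding spectra for the pieces. So $\dim_EX$ is the
supremum of the dimensions of the pieces, for every connective $E$. All the
heights of $Y$ vanish, because $Y$ is finite-dimensional. Thus $X$ has the
required invariants.
\eop

\section{Example: descent for sheaves of spectra}

In this section $n=\dim_\Z X$ is finite. Then $H^i(A;\mathcal G)=0$ for $i>n$,
for every closed $A$ and every abelian sheaf $\mathcal G$ \cite[II.16]{Bredon}.

By \cite[Theorem 7.3.4.9]{Lurie}, a sheaf of spectra on $X$ is the same thing
as a contravariant functor $A\mapsto\FF(A)$ on closed subsets with three
properties: it vanishes on $\emptyset$, it satisfies Mayer--Vietoris, and
$\FF(A)$ is the colimit of its values on the closed neighbourhoods of $A$. In
this description, colimits and smash products with a spectrum are computed
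objectwise. The stalks are the values on points, and the constant sheaf $\Sp$
is $A\mapsto D(A)$. Put $\Delta(A)=\Delta(A,\emptyset)$.

\begin{proposition}\label{sheaves}
Let $E$ be any spectrum. Then $E\wedge\FF=0$ for all sheaves $\FF$ with zero
stalks if and only if $E\wedge\Delta_X=0$.
\end{proposition}
\pf
By the fibre sequences $\Delta(X,A)\to\Delta(X)\to\Delta(A)$, the second
condition says that $E\wedge\Delta(A)=0$ for all closed $A$.

By Lemma \ref{defect}(a), each homotopy group of the tower
$D(A)\wedge\tau_{\leq j}\Sp$ stabilizes uniformly in $A$. Hence
$A\mapsto\widehat D(A)$ is a sheaf, and so is $A\mapsto\Delta(A)$. The stalks
of the latter are zero. This proves that the condition is necessary.

Conversely, assume it. For any sheaf $\FF$, put
\[
\Phi_A(\FF)=\mathrm{fib}\Bigl(\FF(A)\longrightarrow
\holim_j\,(\tau_{\leq j}\FF)(A)\Bigr).
\]
By the bound on sheaf cohomology, $\pi_i$ of this limit equals
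$\pi_i((\tau_{\leq j}\FF)(A))$ for $j>i+n$. Truncation commutes with direct
sums, and it preserves cofibre sequences up to a sheaf concentrated in degree
$j+1$. Therefore $\Phi_A$ preserves direct sums and cofibre sequences, and so
all colimits.

For $B\subset X$ closed, let $\Sp_B$ be the sheaf $A\mapsto D(A\cap B)$. These
sheaves generate all sheaves under colimits and desuspensions, because the
fibre of $\Sp_X\to\Sp_B$ corepresents sections on $X\setminus B$. We have
$\tau_{\leq j}\Sp_B=\Sp_B\wedge\tau_{\leq j}\Sp$, so
$\Phi_A(\Sp_B)=\Delta(A\cap B)$. It follows that $E\wedge\Phi_A(\FF)=0$ for all
$\FF$. If $\FF$ has zero stalks, its truncations vanish and
$\Phi_A(\FF)=\FF(A)$. Hence $E\wedge\FF=0$.
\eop

\noindent{\em Proof of Theorem \ref{descent}:}
By Lemma \ref{defect}(b), $\Delta_X$ is rationally trivial. So
$E\wedge\Delta_X=0$ if and only if $E\wedge\Delta_X/p=0$ for all $p$. In view of
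Proposition \ref{sheaves}, part (a) follows from Theorem \ref{zero} and Lemma
\ref{interval}, and part (b) follows from Proposition \ref{MU}.
\eop

\begin{corollary}
Let $f:Y\to X$ be a surjection of compacta whose fibres are acyclic for
integral \v Cech cohomology, and suppose that $\dim Y\leq n$. Then $f$ induces
an isomorphism on $K(h)$-cohomology for all $h\geq n-1$. If $n\leq2$, it induces
an isomorphism for every cohomology theory.
\end{corollary}
\pf
By the Vietoris--Begle theorem, $\dim_\Z X\leq n$ and
$\widehat D(X)\to\widehat D(Y)$ is an equivalence. Since $D(Y)$ is bounded
below, it equals $\widehat D(Y)$. So the fibre of $D(X)\to D(Y)$ is
$\Delta(X)$. By (\ref{ineq}), $h_p(X)\leq\max(0,n-2)$. Now apply Lemma
\ref{interval} and Theorem \ref{zero}.
\eop

\section{Example: finite spectra}

Theorem \ref{main}(b) does not extend to all bounded below spectra.

\begin{proposition}
Let $F$ be a nonzero connective finite $p$-torsion spectrum with
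$K(1)\wedge F=0$. There is a metrizable compactum $X$ with $h_p(X)\leq1$ and
$d_F(X)\leq2$, but $\dim_FX=\infty$.
\end{proposition}
\pf
Let $I$ be the Brown--Comenetz dual of the sphere, and let $K=K(\Z/p,2)$. By a
theorem of Lee \cite{Lee}, the reduced stable cohomotopy of $K$ vanishes. The
Brown--Comenetz dual of $I\wedge K$ is the spectrum of maps from $K$ to the
profinite completion of $\Sp$. Since $K$ is rationally acyclic, the completion
makes no difference, and so $I\wedge K=0$. On the other hand, $I\wedge F$ is
the Brown--Comenetz dual of the Spanier--Whitehead dual of $F$, so it is nonzero.

By (\ref{spaces}), choose $m\geq2$ with $I\wedge\underline F_m\neq0$. Lemmas
\ref{tower} and \ref{AE} give a compactum $X$ with $\dim_{\Z/p}X\leq2$ and
$\dim_FX>m$. Then $h_p(X)\leq1$ by (\ref{ineq}), and $d_F(X)\leq2$. By Lemma
\ref{dich}, $\dim_FX=\infty$.
\eop

We leave the following question open.

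\begin{problem}
Find the further invariants of $X$ which determine $\dim_EX$ when $E$ is
$K(1)$-acyclic and is not an $MU$-module. By Theorem \ref{zero}, they can appear
only at primes with $h_p(X)\geq1$.
\end{problem}

\end{document}
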